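\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\sym}[1]{#1^{(\rm s)}}
\newcommand{\piu}{\pi_{\rm u}}
\newcommand\PP{{\cal P}}
\newcommand\QQ{{\cal Q}}
\newcommand\WW{{\cal W}}
\newcommand\CC{{\mathfrak C}}

\begin{document}
\title{Uniform Tur\'an density---no jumps above $3/10$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The uniform Tur\'an density, introduced by Erd\H os and S\'os,
is the density threshold that forces a $3$-uniform hypergraph in hosts whose edges are spread uniformly.
Reiher, R\"odl and Schacht showed that this parameter jumps from $0$ to $1/27$.
Intervals without jumps have recently been found for forbidden \emph{families} of hypergraphs,
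but the constructions do not apply to one forbidden hypergraph.

We prove that the uniform Tur\'an densities of single $3$-uniform hypergraphs are dense in the interval $[3/10,1]$.
In particular, there is no gap on either side of $1/2$, the uniform Tur\'an density of the tetrahedron.
The proof uses the palette classification of Kr\'al', Ku\v cer\'ak, Lamaison and Tardos
to turn the problem into one about classes of palettes in which a symmetrized factor can be cancelled from a product,
and then constructs such classes with a dense set of Lagrangians.
\end{abstract}

\section{Introduction}
\label{sec:intro}

By the theorem of Erd\H os and Stone~\cite{ErdS46},
the Tur\'an density of a graph is one of the numbers $0,1/2,2/3,3/4,\ldots$
So every $\alpha\in[0,1)$ is a \emph{jump}: some interval $(\alpha,\alpha+c)$ contains no Tur\'an density.
Erd\H os conjectured the same for families of hypergraphs, and Frankl and R\"odl~\cite{FraR84} refuted the conjecture.
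Locating the jumps has since been one of the basic questions about every notion of Tur\'an density.

We study this question for the notion proposed by Erd\H os and S\'os~\cite{ErdS82}.
All hypergraphs in this paper are $3$-uniform.
An $n$-vertex hypergraph is \emph{$(d,\varepsilon)$-uniformly dense}
if each set of at least $\varepsilon n$ of its vertices induces a hypergraph of edge density at least $d$.
The \emph{uniform Tur\'an density} $\piu(H)$ of a hypergraph $H$ is the supremum of those $d$ for which,
for every $\varepsilon>0$, there are arbitrarily large $(d,\varepsilon)$-uniformly dense hypergraphs with no copy of $H$.
We write $\Pi$ for the set of the numbers $\piu(H)$, where $H$ ranges over all hypergraphs.

Elements of $\Pi$ have been hard to find.
The broken tetrahedron $K_4^{(3)-}$ has uniform Tur\'an density $1/4$~\cite{GleKV16,ReiRS18a}.
The tetrahedron has uniform Tur\'an density $1/2$:
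the lower bound is due to R\"odl~\cite{Rod86}, and
the upper bound was proven recently by Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KieKLLSW} and by Buci\'c~\cite{Buc}.
Further elements of $\Pi$ include $1/27$, $4/81$, $4/27$ and $8/27$~\cite{GarKL24,KraKLT,BucCKMM23,GarIKKL},
several infinite sequences~\cite{Lam24,LamW24,LinWZZ,AiCCYZ}, and,
by a result of Lamaison and Wu (see~\cite[Section 7]{KraKLT}), algebraic numbers of arbitrarily large degree.
In the other direction, Reiher, R\"odl and Schacht~\cite{ReiRS18} proved that $\Pi$ avoids the interval $(0,1/27)$.
The survey~\cite{Rei20} describes the earlier part of this development.

The lower bounds in all these results are given by palettes.
A \emph{palette} is a pair $\PP=(C,T)$, where $C$ is a finite set of \emph{colors} and $T\subseteq C^3$ is a set of \emph{feasible triples}.
Its \emph{Lagrangian} is
\[L(\PP)=\max_p\sum_{(x,y,z)\in T}p(x)p(y)p(z),\]
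where $p$ ranges over the probability distributions on $C$.
A hypergraph is \emph{$\PP$-colorable} if its vertices can be ordered and its pairs of vertices colored with elements of $C$ so that
the colors of $uv$, $uw$ and $vw$, in this order, form a feasible triple for each edge $uvw$ with $u<v<w$.
Palettes determine the uniform Tur\'an density.

\begin{theorem}[Lamaison~\cite{Lam24}]
\label{thm:palette}
For every hypergraph $H$, the number $\piu(H)$ is the supremum of $L(\PP)$
over the palettes $\PP$ for which $H$ is not $\PP$-colorable.
\end{theorem}

If a \emph{family} of hypergraphs may be forbidden, much is known about the possible values.
King, Piga, Sales and Sch\"ulke~\cite{KinPSS} proved that the Lagrangian of any palette is the uniform Tur\'an density of a finite family.
Liu and Pikhurko~\cite{LiuP} showed that the values of finite families are dense in some interval, and
Li, Liu and Pikhurko~\cite{LiLP} showed that those of infinite families fill an interval ending at $1$.
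Li and Liu~\cite{LiL} proved that the normalized Lagrangians of hypergraphs are dense in $[4/9,1]$;
after orienting edges and applying~\cite{KinPSS}, this shows that the values of finite families are dense in $[2/27,1]$.

These results give no interval in which $\Pi$ is dense, and we do not know of a published result that does.
The obstacle was identified by Kr\'al', Ku\v cer\'ak, Lamaison and Tardos~\cite{KraKLT}.
A single hypergraph $H$ has to be colorable by all palettes with Lagrangian above $\piu(H)$ at once.
It is then also colorable by certain products of these palettes, whose Lagrangians may be far smaller.
For a family, different members can serve different palettes, and no such constraint arises.
One is thus led to ask:

\emph{Does this constraint force the uniform Tur\'an densities of single hypergraphs to jump, as the Tur\'an densities of graphs do?}

Our main result says that it forces no jump anywhere above $3/10$.

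\begin{theorem}
\label{thm:main}
For all reals $a$ and $b$ with $3/10\le a<b\le 1$,
there exists a $3$-uniform hypergraph $H$ with $a<\piu(H)<b$.
\end{theorem}

In particular, elements of $\Pi$ converge from both sides to the uniform Tur\'an density of the tetrahedron,
and likewise to that of every larger complete hypergraph, whatever its value is.

The paper is organized as follows.
Section~\ref{sec:prelim} recalls the classification theorem of~\cite{KraKLT} and proves three auxiliary lemmas.
In Section~\ref{sec:stable}, we define stable classes of palettes and
show that the closure of $\Pi$ is described by their Lagrangians.
We also observe that every palette closed under coordinatewise minima gives a stable class.
Section~\ref{sec:short} shows that the Lagrangians of such palettes are dense in an interval of length $10^{-12}$, and
Section~\ref{sec:third} enlarges this to $[3/10,1/3]$.
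In Section~\ref{sec:beyond}, we pass from $1/3$ to $1$ by two operations on stable classes and complete the proof.
Section~\ref{sec:concl} discusses what remains open.

Several ideas come from earlier work.
Deriving a uniform Tur\'an density from the classification theorem follows the treatment of $4/81$ in~\cite{KraKLT}.
Stability is a relative of the multiplicativity of graphs~\cite{HagHMN88}.
Relations closed under minima (or maxima) were studied in constraint satisfaction by Jeavons and Cooper~\cite{JeaC95}.
Chaining overlapping intervals of Lagrangians is a feature of the interval theorems for families, see for example~\cite{LiL}, and
the greedy choice in Section~\ref{sec:short} imitates the expansion of a real number into unit fractions.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$.
The entries of a triple are its \emph{left}, \emph{middle} and \emph{right} colors.
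If $\Omega$ is a set of colors of a palette $\PP$,
then $\PP-\Omega$ is obtained by deleting these colors and all triples containing them.
We allow the palette with no colors, and its Lagrangian is $0$.

A \emph{homomorphism} from a palette $\QQ$ to a palette $\PP$ is a map between their colors that sends feasible triples to feasible triples.
We write $\QQ\to\PP$ if one exists.
In that case $L(\QQ)\le L(\PP)$, and every $\QQ$-colorable hypergraph is $\PP$-colorable.

We use three operations from~\cite{KraKLT}.
The palette $\inv(\PP)$ arises from $\PP$ by reversing each feasible triple.
The colors of the \emph{product} $\PP\times\QQ$ are pairs of a color of $\PP$ and a color of $\QQ$, and
a triple is feasible if it is feasible in both coordinates.
The \emph{symmetrization} $\sym{\WW}$ of a palette $\WW$ has the colors of $\WW$ together with a \emph{clone} $\bar u$ of each color $u$.
Each feasible triple $(x,y,z)$ of $\WW$ contributes to $\sym{\WW}$ the six triples
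\begin{equation}
(x,y,z),\quad(\bar x,z,y),\quad(y,x,\bar z),\quad(\bar y,\bar z,x),\quad(z,\bar x,\bar y),\quad(\bar z,\bar y,\bar x).
\label{eq:six}
\end{equation}
Exchanging every color with its clone is an isomorphism between $\sym{\WW}$ and $\inv(\sym{\WW})$.
We can now state the classification theorem.

\begin{theorem}[Kr\'al', Ku\v cer\'ak, Lamaison and Tardos~\cite{KraKLT}]
\label{thm:class}
Let $\WW_1,\ldots,\WW_r$ and $\PP$ be palettes.
The following are equivalent.
\begin{itemize}
\item Some hypergraph is $\WW_i$-colorable for all $i\in[r]$ and is not $\PP$-colorable.
\item For no $q\in[r]$ does $\WW_q\times\prod_{i\ne q}\sym{\WW_i}$ have a homomorphism to $\PP$ or to $\inv(\PP)$.
\end{itemize}
\end{theorem}

Our digraphs may have loops and pairs of opposite arcs.
Given a probability distribution $p$ on the vertices, the \emph{weight} of a digraph is the sum of $p(x)p(y)$ over its arcs $xy$.
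A \emph{transitive $k$-tuple} is a sequence of vertices $v_1,\ldots,v_k$, not necessarily distinct,
such that $v_iv_j$ is an arc whenever $i<j$.
The next lemma is standard; its second part is a weighted form of a result of Brown and Harary~\cite{BroH70}.

\begin{lemma}
\label{lm:digraph}
Let $D$ be a digraph, and let $n$ and $K$ be positive integers.
\begin{enumerate}
\item[(a)] If $D$ has no walk with $n$ arcs, then its vertices can be assigned \emph{levels} in $[n]$ so that
      the level increases along each arc and all vertices with no incoming arc have level $1$.
\item[(b)] If $D$ has weight larger than $1-1/K$ for some distribution, then $D$ contains a transitive $(K+1)$-tuple.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let the level of a vertex be one more than the largest number of arcs of a walk ending in it.

For (b), choose a distribution maximizing the weight and delete the vertices of probability zero.
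By the method of Lagrange multipliers,
the probabilities of the out-neighborhood and the in-neighborhood of each vertex $v$ add up to twice the weight.
So one of these two sets, call it $N(v)$, has probability larger than $1-1/K$.
Any $K$ of the sets $N(v)$ intersect,
so there are vertices $u_1,\ldots,u_{K+1}$ with $u_j\in N(u_i)$ for all $i<j$.
List first the vertices $u_i$, $i\le K$, for which the out-neighborhood was chosen, by increasing index.
Continue with $u_{K+1}$, and finish with the remaining vertices by decreasing index.
The result is a transitive tuple.
\end{proof}

Each color $u$ of a palette $(C,T)$ defines three digraphs on $C$.
The arcs of its \emph{left link} are the pairs $yz$ with $(u,y,z)\in T$,
those of its \emph{middle link} are the pairs $xz$ with $(x,u,z)\in T$, and
those of its \emph{right link} are the pairs $xy$ with $(x,y,u)\in T$.

A palette $\WW$ is \emph{balanced} if $L(\WW)>0$ and the Lagrangian is attained by a distribution $p$ that is positive on all colors.
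For such $p$, the method of Lagrange multipliers gives:
\begin{equation}
\mbox{the weights of the three links of each color add up to $3L(\WW)$.}
\label{eq:balanced}
\end{equation}
Any palette with positive Lagrangian can be made balanced, with the same Lagrangian, by deleting colors.

The next lemma shows that in the symmetrization of a dense balanced palette, \emph{every} color has rich links.
For integers $n\ge2$ and $K\ge 1$, put
\[\beta_n=\frac12-\frac{1}{6(n-1)}\qquad\mbox{and}\qquad\gamma_K=1-\frac{2}{3K}.\]

\begin{lemma}
\label{lm:links}
Let $\WW$ be a balanced palette.
Every color of $\sym{\WW}$ has the following properties.
\begin{enumerate}
\item[(a)] It occurs in each of the three positions of a feasible triple.
\item[(b)] If $L(\WW)>\beta_n$, then its middle link contains a walk with $n$ arcs.
\item[(c)] If $L(\WW)>\gamma_K$, then its right link contains a transitive $(K+1)$-tuple.
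\end{enumerate}
\end{lemma}

\begin{proof}
Let $\WW=(C,T)$, let $p$ be as in \eqref{eq:balanced}, and fix $u\in C$.
By \eqref{eq:balanced}, the color $u$ lies in a feasible triple.
Each of the symbols $x,y,z,\bar x,\bar y,\bar z$ occurs in each position in \eqref{eq:six}, and (a) follows.

For (b), it is enough to consider $u$, since the middle link of $\bar u$ is isomorphic to the reverse of that of $u$.
By the first three triples in \eqref{eq:six}, the middle link of $u$ in $\sym{\WW}$ contains the arcs
\[xz\mbox{ for }(x,u,z)\in T,\qquad \bar xy\mbox{ for }(x,y,u)\in T,\qquad y\bar z\mbox{ for }(u,y,z)\in T.\]
Suppose that it has no walk with $n$ arcs, and assign levels by Lemma~\ref{lm:digraph}(a).
Let $b_j$ be the probability of the colors of $C$ at level $j$, and
let $a_j$ be the probability of those whose clone is at level $j$.
Then \eqref{eq:balanced} gives
\[3L(\WW)\le\sum_{i<j}\left(b_ib_j+a_ib_j+b_ia_j\right)=\frac32-\frac12\sum_j b_j^2-\sum_j a_jb_j.\]
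If $\mu$ is the smallest of $b_1,\ldots,b_n$, then $\sum_j a_jb_j\ge\mu$ and
$\sum_j b_j^2\ge\frac{(1-\mu)^2}{n-1}\ge\frac{1-2\mu}{n-1}$.
Hence $3L(\WW)\le\frac32-\frac{1}{2(n-1)}=3\beta_n$, a contradiction.

For (c), note that the middle link of $u$ in $\WW$ has weight at most $1$.
So its left or right link in $\WW$ has weight at least $(3L(\WW)-1)/2>1-1/K$,
and contains a transitive $(K+1)$-tuple by Lemma~\ref{lm:digraph}(b).
By the first and fourth triples in \eqref{eq:six}, the right link of $u$ in $\sym{\WW}$ contains copies of both these links.
By the third and sixth triples, the right link of $\bar u$ contains copies of their reverses.
\end{proof}

The last lemma of this section will be used to lengthen intervals.

\begin{lemma}
\label{lm:extend}
Let $X\subseteq[0,1]$ be closed and let $f:[0,1]\to[0,1]$ be continuous with $f(X)\subseteq X$.
Suppose that $a\le b<c$, $[a,b]\subseteq X$, $f(a)\le b$, and $f(\lambda)>\lambda$ for all $\lambda\in[b,c)$.
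Then $[a,c]\subseteq X$.
\end{lemma}

\begin{proof}
Let $b'\ge b$ be the largest number with $[a,b']\subseteq X$.
If $b'<c$, then $f(a)\le b'<f(b')$, and $X$ contains $[f(a),f(b')]$ by the intermediate value theorem.
This contradicts the choice of $b'$.
\end{proof}

\section{Stable classes}
\label{sec:stable}

By a \emph{class} we mean a collection $\CC$ of palettes that contains all palettes without feasible triples and
satisfies $\QQ\in\CC$ whenever $\QQ\to\PP$ for some $\PP\in\CC$.
Its \emph{value} is the supremum of the Lagrangians of its members.
For $\beta\ge0$, a class $\CC$ is \emph{$\beta$-stable} if for all palettes $\QQ$ and $\WW$,
\[L(\WW)>\beta\quad\mbox{and}\quad\QQ\times\sym{\WW}\in\CC\qquad\mbox{imply}\qquad\QQ\in\CC.\]
It suffices to verify this for balanced $\WW$, because deleting colors of $\WW$ keeps the product in $\CC$.
Let $X_\beta$ be the closure of the set of values of $\beta$-stable classes.
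Clearly $X_\beta\subseteq X_{\beta'}$ for $\beta\le\beta'$.

The following theorem links stable classes with single hypergraphs.

\begin{theorem}
\label{thm:stable}
Let $\CC$ be a $\beta$-stable class with value $\lambda$, where $\beta\le\lambda<1$.
For every $\varepsilon>0$, there is a hypergraph $H$ with $|\piu(H)-\lambda|\le\varepsilon$.
Consequently, $X_\beta\cap(\beta,1)$ is contained in the closure of $\Pi$.
\end{theorem}

\begin{proof}
Fix an integer $M>3/\varepsilon$, and
let $\WW_1,\ldots,\WW_r$ be all palettes with the color set $[M]$ and Lagrangian larger than $\lambda$.
The list is not empty because $\lambda<1$.

We first show that every palette $\QQ$ with $L(\QQ)\ge\lambda+\varepsilon$ satisfies $\WW_i\to\QQ$ for some $i$.
Draw colors $c_1,\ldots,c_M$ of $\QQ$ independently from an optimal distribution, and
declare $(i,j,k)\in[M]^3$ feasible if $(c_i,c_j,c_k)$ is feasible in $\QQ$.
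The resulting palette has a homomorphism to $\QQ$.
Counting only triples of distinct indices,
the expected proportion of its triples that are feasible is at least $L(\QQ)-3/M>\lambda$.
So some outcome is on the list.

Next choose $\PP\in\CC$ with $L(\PP)>\lambda-\varepsilon$.
Suppose that $\WW_q\times\prod_{i\ne q}\sym{\WW_i}\to\PP$ for some $q$.
The product then lies in $\CC$.
Since $L(\WW_i)>\beta$ for all $i$, we can cancel the symmetrized factors one at a time and obtain $\WW_q\in\CC$.
This is impossible because $L(\WW_q)>\lambda$.
If the product has a homomorphism to $\inv(\PP)$, we reverse all triples.
As $\inv(\sym{\WW_i})$ is isomorphic to $\sym{\WW_i}$, the same argument gives $\inv(\WW_q)\in\CC$, which is again impossible.

By Theorem~\ref{thm:class}, some hypergraph $H$ is colorable by each of $\WW_1,\ldots,\WW_r$ but not by $\PP$.
Thus $H$ is colorable by every palette with Lagrangian at least $\lambda+\varepsilon$, and
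Theorem~\ref{thm:palette} yields $\lambda-\varepsilon\le\piu(H)\le\lambda+\varepsilon$.
\end{proof}

Nothing is lost by working with stable classes.
Let $H$ be a hypergraph with at least one edge.
The palettes by which $H$ is not colorable form a class with value $\piu(H)$, and this class is $\piu(H)$-stable.
Indeed, if $L(\WW)>\piu(H)$ and $H$ is $\QQ$-colorable,
then $H$ is also $\WW$-colorable, and so it is $\QQ\times\sym{\WW}$-colorable by Theorem~\ref{thm:class}.

We now describe our basic supply of stable classes.
A palette with at least one color is \emph{min-closed} if its colors can be linearly ordered so that
the coordinatewise minimum of any two feasible triples is feasible.
Let $Y$ be the closure of the set of Lagrangians of min-closed palettes.

\begin{lemma}
\label{lm:min}
It holds that $Y\subseteq X_0$.
\end{lemma}

\begin{proof}
Let $\PP$ be min-closed.
The palettes with a homomorphism to $\PP$ form a class with value $L(\PP)$, and we show that this class is $0$-stable.
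Let $\WW$ be balanced and let $\varphi$ be a homomorphism from $\QQ\times\sym{\WW}$ to $\PP$.
For a color $q$ of $\QQ$, let $\psi(q)$ be the minimum of $\varphi(q,u)$ over all colors $u$ of $\sym{\WW}$.

Let $(q_1,q_2,q_3)$ be feasible in $\QQ$.
For every feasible triple $(u_1,u_2,u_3)$ of $\sym{\WW}$,
the triple $(\varphi(q_1,u_1),\varphi(q_2,u_2),\varphi(q_3,u_3))$ is feasible in $\PP$.
The coordinatewise minimum of all these triples is feasible too,
and it equals $(\psi(q_1),\psi(q_2),\psi(q_3))$ by Lemma~\ref{lm:links}(a).
Hence $\psi$ is a homomorphism from $\QQ$ to $\PP$.
\end{proof}

\section{A short interval}
\label{sec:short}

In this section, we show that $Y$ contains an interval.
We build min-closed palettes with many integer parameters.
The influence of the parameters on the Lagrangian decays at most exponentially,
which is slow enough for a greedy choice to approach any target in a small range.

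Fix an integer $N\ge2$ and positive integers $n_{k,i}$ for $k\in[N]$ and $i\in[6]$, with $n_{1,i}=1$ for all $i$.
The palette has a color $\top$ and disjoint \emph{blocks} $B_{k,i}$ of $n_{k,i}$ colors each.
Put $V_0=\{\top\}$ and $V_k=B_{k,1}\cup\cdots\cup B_{k,6}$.
Order the colors so that $V_N<\cdots<V_1<V_0$ and $B_{k,1}<\cdots<B_{k,6}$ for every $k$.
A triple $(x,y,z)$ is feasible if $x<y$ and $z\in Z(x,y)$, where
\[Z(x,y)=\begin{cases}
V_0 & \mbox{if $y=\top$,}\\
V_{k-1} & \mbox{if $y\in B_{k,i}$ and $x\notin B_{k,i}$,}\\
B_{k-1,1} & \mbox{if $x,y\in B_{k,i}$.}
\end{cases}\]

\begin{lemma}
\label{lm:closed}
The palette just defined is min-closed.
\end{lemma}

\begin{proof}
Let $(x,y,z)$ and $(x',y',z')$ be feasible, with $y\le y'$.
If $y=\top$, the claim is clear, so let $y\in V_k$.
Then $z'$ lies in $V_{k-1}$ or above it.
The set $Z(x,y)$ is an initial segment of $V_{k-1}$ containing $z$, so it contains $\min\{z,z'\}$.
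Finally, $Z(x,y)\subseteq Z(\min\{x,x'\},y)$.
\end{proof}

We next write down the Lagrangian.
Let $a$ be the probability of $\top$ and $r_{k,i}$ that of the block $B_{k,i}$.
Put $p_0=a$, $m_{N+1}=0$, and for $k\in[N]$,
\[p_k=\sum_{i=1}^6r_{k,i},\qquad m_k=p_k+\cdots+p_N.\]
Put $b_1=0$ and $b_k=r_{k-1,1}$ for $k\ge2$.
Let $E_k$ be the sum of the pairwise products of the seven numbers $m_{k+1},r_{k,1},\ldots,r_{k,6}$.
For an array $\sigma$ of reals $\sigma_{k,i}\in[0,1/2]$, define
\[A_k=p_{k-1}E_k+b_k\sum_{i=1}^6\sigma_{k,i}r_{k,i}^2\qquad\mbox{and}\qquad F_\sigma=m_1a^2+\sum_{k=1}^NA_k.\]
Let $\Lambda_N(\sigma)$ be the maximum of $F_\sigma$ over non-negative $a$ and $r_{k,i}$ with $a+m_1=1$.
The entries $\sigma_{1,i}$ play no role.
It is optimal to spread the probability of a block evenly over its colors.
So the Lagrangian of our palette is $\Lambda_N(\sigma)$ with $\sigma_{k,i}=c_{n_{k,i}}$, where from now on
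\[c_n=\frac12-\frac1{2n}.\]

Observe that
\begin{equation}
E_k+\sum_{i=1}^6\sigma_{k,i}r_{k,i}^2\le\frac{m_k^2-m_{k+1}^2}{2},
\qquad\mbox{and hence}\qquad A_k\le\frac{p_{k-1}m_k^2}{2}.
\label{eq:Ak}
\end{equation}
Since $3(m-s)s^2+s^3\le m^3$ for $0\le s\le m$, downward induction on $k\in[N]$ gives
\begin{equation}
\sum_{j>k}A_j\le\frac{(m_k-m_{k+1})m_{k+1}^2}{2}+\frac{m_{k+1}^3}{6}\le\frac{m_k^3}{6}.
\label{eq:tail}
\end{equation}

The next two lemmas locate the maximizers of $F_\sigma$, with bounds that do not depend on $N$ or $\sigma$.

\begin{lemma}
\label{lm:top}
It holds that $0.185\le\Lambda_N(\sigma)\le0.1925$, and every maximizer of $F_\sigma$ satisfies $1/2\le m_1/a\le3/4$.
\end{lemma}

\begin{proof}
The choice $a=0.59$ and $m_2=r_{1,1}=\cdots=r_{1,6}=0.41/7$ gives the lower bound.
Now fix a maximizer.
We have $m_1>0$, and also $a>0$, since $F_\sigma\le1/6$ for $a=0$ by \eqref{eq:tail}.
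Put $u=m_2/m_1$, $c=E_1/m_1^2$ and $d=(A_2+\cdots+A_N)/m_1^3$.
By \eqref{eq:Ak} and \eqref{eq:tail},
\[c\le\frac{1-u^2}{2}\qquad\mbox{and}\qquad d\le\frac{u^2}{2}-\frac{u^3}{3}.\]
Scaling all $r_{k,i}$ by a common factor shows that $m=m_1$ maximizes the function $m(1-m)^2+c(1-m)m^2+dm^3$ on $[0,1]$.
With $t=m/(1-m)$, the derivative of this function has the sign of
\[g(t)=1-2t+ct(2-t)+3dt^2.\]
We have $g(t)>0$ for $0\le t<1/2$, and
\[g\left(\frac34\right)=-\frac12+\frac{15c}{16}+\frac{27d}{16}
\le-\frac1{32}+\frac{3u^2}{8}-\frac{9u^3}{16}\le-\frac1{32}+\frac{2}{81}<0.\]
As $g$ has degree at most two, it changes sign from negative to positive at any root larger than $3/4$.
Such a root is not a maximum, so $1/2\le m_1/a\le3/4$.
Finally, $c+3d/4\le1/2$, which gives
\[F_\sigma\le m_1a^2+\frac{am_1^2}{2}=\frac{a(1-a^2)}{2}\le\frac{1}{3\sqrt3}<0.1925.\qedhere\]
\end{proof}

\begin{lemma}
\label{lm:weights}
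For $2\le k\le N$ and $i\in[6]$, every maximizer of $F_\sigma$ satisfies
\[g_k^-\le b_kr_{k,i}^2\le g_k^+,\qquad\mbox{where}\quad
g_k^-=\frac{7\cdot10^{-8}}{1728^{k-2}}\quad\mbox{and}\quad g_k^+=\frac{1.4\cdot10^{-4}}{27^{k-2}}.\]
\end{lemma}

\begin{proof}
Fix a maximizer.
Every variable with a positive value has the largest partial derivative among all the variables $a$ and $r_{k,i}$.
We show by induction on $k\in[N]$ that
\begin{equation}
m_k>0,\qquad p_{k-1}\ge\frac43m_k\qquad\mbox{and}\qquad b_k\le\frac{p_{k-1}}{3}.
\label{eq:induction}
\end{equation}
The case $k=1$ follows from Lemma~\ref{lm:top}.
Assume \eqref{eq:induction} for some $k$, and abbreviate
$m=m_k$, $s=m_{k+1}$, $u=s/m$, $p=p_{k-1}$, $b=b_k$ and $r_i=r_{k,i}$.
Call the variables $r_{j,i}$ with $j>k$ \emph{deep}; their sum is $s$.

The polynomial $m_1a^2+A_1+\cdots+A_{k-1}$ depends on $r_1,\ldots,r_6$ and the deep variables only through their sum $m$.
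Let $U$ be its derivative with respect to $m$.
The variable $r_i$ also occurs in $A_k$ and $A_{k+1}$, and \eqref{eq:Ak} gives
\begin{equation}
U+p(m-r_i)\le\frac{\partial F_\sigma}{\partial r_i}\le U+p(m-r_i)+br_i+\frac{s^2}{2}.
\label{eq:partial}
\end{equation}
The derivative with respect to any deep variable is at least $U+p(m-s)$.
In the deep variables, $A_{k+1}$ is homogeneous of degree two and $\sum_{j>k+1}A_j$ is homogeneous of degree three.
So if $s>0$, then by Euler's identity, \eqref{eq:Ak} and \eqref{eq:tail},
the average of these derivatives, weighted by the deep variables, is at most
\[U+p(m-s)+\frac1s\left(2\cdot\frac{(m-s)s^2}{2}+3\cdot\frac{s^3}{6}\right)=U+p(m-s)+s\left(m-\frac s2\right).\]
This average is the largest partial derivative.
Comparing it with the lower bound in \eqref{eq:partial} and using $m/p\le3/4$, we obtain for all $j\in[6]$ that
\begin{equation}
r_j\ge s\left(\frac14+\frac{3u}{8}\right).
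\label{eq:rlow}
\end{equation}
This also holds if $s=0$.
Summing over $j$ gives $1-u\ge 3u/2+9u^2/4$, and so $u\le1/3$.

Now let $w$ be one of $r_1,\ldots,r_6$, or let $w=s$ if $k<N$.
If $r_i>0$, the upper bound in \eqref{eq:partial} is at least $U+p(m-w)$.
By \eqref{eq:induction}, this yields
\[\frac23r_i\le w+\frac{s^2}{2p}\le w+\frac{3u}{8}s,\]
and the inequality is trivial if $r_i=0$.
Take $w=r_j$.
By \eqref{eq:rlow} and $u\le1/3$, the last term is at most $r_j/3$, so $r_i\le2r_j$ for all $i$ and $j$.
If $k<N$, taking $w=s$ gives $r_i\le27s/16$ for all $i$, so $m\le12s$.
In summary,
\begin{equation}
\frac{m-s}{11}\le r_i\le\frac{2(m-s)}{7},\qquad s\le\frac m3,\qquad\mbox{and}\qquad s\ge\frac m{12}\mbox{ if $k<N$.}
\label{eq:summary}
\end{equation}
As $p_k=m-s$ and $b_{k+1}=r_1$, this proves \eqref{eq:induction} for $k+1$ when $k<N$.
Thus \eqref{eq:summary} holds for every $k$.

Let $k\ge2$ and put $v=m_k/m_{k-1}\in[1/12,1/3]$, so that $11/1728\le(1-v)v^2\le2/27$.
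By \eqref{eq:summary} for $k-1$ and for $k$,
\[\frac1{11}\left(\frac2{33}\right)^2(1-v)v^2m_{k-1}^3\le b_kr_{k,i}^2\le\left(\frac27\right)^3(1-v)v^2m_{k-1}^3.\]
Lemma~\ref{lm:top} gives $1/3\le m_1\le3/7$, so $12^{2-k}/3\le m_{k-1}\le3^{2-k}\cdot3/7$.
The stated bounds follow.
\end{proof}

We can now carry out the greedy choice.

\begin{theorem}
\label{thm:short}
There exists $v_0\in[0.185,0.1925]$ such that $[v_0-10^{-12},v_0]\subseteq Y$.
\end{theorem}

\begin{proof}
Let $\sigma^*$ be the array with all entries $1/2$.
The numbers $\Lambda_N(\sigma^*)$ are non-decreasing in $N$.
Their limit $v_0$ lies in $[0.185,0.1925]$ by Lemma~\ref{lm:top}.
Fix $\alpha\in(v_0-10^{-12},v_0)$ and any $N$ with $\Lambda_N(\sigma^*)>\alpha$.

Suppose that $\sigma'$ arises from $\sigma$ by increasing one entry $\sigma_{k,i}$, $k\ge 2$, by $\Delta$.
Evaluating each of $F_\sigma$ and $F_{\sigma'}$ at a maximizer of the other, we get from Lemma~\ref{lm:weights} that
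\begin{equation}
\Delta g_k^-\le\Lambda_N(\sigma')-\Lambda_N(\sigma)\le\Delta g_k^+.
\label{eq:lipschitz}
\end{equation}
In particular, $\Lambda_N$ is continuous.
By Lemma~\ref{lm:closed}, it follows that $\Lambda_N(\sigma)\in Y$ whenever all entries of $\sigma$ belong to $\{c_1,c_2,\ldots\}\cup\{1/2\}$.

Number the entries $\sigma_{k,i}$ with $k\ge2$ by $j=0,\ldots,6N-7$ so that $k=2+\lfloor j/6\rfloor$.
Since $1728^2/27<7^6$, we have
\begin{equation}
\frac{g_k^+}{(g_k^-)^2}\le3\cdot10^{10}\cdot7^j.
\label{eq:ratio}
\end{equation}
We start with $\sigma^*$ and alter the entries one by one.
Let $e_j$ be the value of $\Lambda_N-\alpha$ after $j$ entries have been altered.
We maintain that
\[0\le e_j\le10^{-12}\cdot7^{-j},\]
which holds for $j=0$.
If $e_j=0$ at some point, then $\alpha\in Y$ and we stop.
Otherwise, replace entry number $j$ by $c_n$, where $n$ is the least positive integer that keeps $\Lambda_N$ at least $\alpha$.
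Such $n$ exists by continuity.

The lower bound in \eqref{eq:lipschitz} gives $e_j\ge g_k^-/(2n)$.
Since $e_j<g_k^-/2$, we have $n\ge2$.
The minimality of $n$, the upper bound in \eqref{eq:lipschitz}, and \eqref{eq:ratio} now give
\[e_{j+1}\le\frac{g_k^+}{2n(n-1)}\le\frac{g_k^+}{n^2}\le\frac{4g_k^+}{(g_k^-)^2}\,e_j^2
\le1.2\cdot10^{-13}\cdot7^{-j}\le10^{-12}\cdot7^{-j-1}.\]
At the end, we have found an element of $Y$ within distance $7^{6-6N}$ of $\alpha$.
As $N$ can be arbitrarily large and $Y$ is closed, the theorem follows.
\end{proof}

\section{Reaching one third}
\label{sec:third}

We now apply an operation that turns an interval of length $\delta$ in $Y$ into one of length of order $\sqrt\delta$.
For $c\in[0,1/2]$ and $\lambda\in[0,1]$, define
\[\Phi_c(\lambda)=\max\left\{\lambda y^3+xy^2+cx^2y\;:\;x,y\ge0,\ x+y=1\right\}.\]
This function is continuous and non-decreasing in both $c$ and $\lambda$.

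\begin{lemma}
\label{lm:Phi}
For every positive integer $n$, it holds that $\Phi_{c_n}(Y)\subseteq Y$.
\end{lemma}

\begin{proof}
Let $\PP=(C,T)$ be min-closed.
Add new colors $\omega_1<\cdots<\omega_n$ below all colors of $C$.
Add the feasible triples $(\omega_i,y,z)$ for all $i\in[n]$ and $y,z\in C$, and
$(\omega_i,\omega_j,z)$ for all $i<j$ and $z\in C$.

Consider the minimum of two feasible triples, at least one of which is new.
Its left color is new and its right color is in $C$.
If its middle color is new, then the left color is smaller, because this is so in the triple that supplies the middle color.
Hence the new palette is min-closed.
If the new colors have total probability $x$, it is optimal to split $x$ evenly among them and
to use a scaled optimal distribution on $C$.
So the Lagrangian is $\Phi_{c_n}(L(\PP))$, and the lemma follows by continuity.
\end{proof}

Let $\lambda<1/3$.
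Differentiation shows that the maximum defining $\Phi_c(\lambda)$ is attained when $t=x/y$ is the unique positive solution of
\begin{equation}
ct^2+2(1-c)t=1-3\lambda.
\label{eq:t}
\end{equation}
For $c=1/2$, the solution is $\tau(\lambda)=\sqrt{3-6\lambda}-1$.
Substituting gives
\[\Phi_0(\lambda)=\frac{4}{27(1-\lambda)^2}\qquad\mbox{and}\qquad\Phi_{1/2}(\lambda)=\frac{1}{3(1+\tau(\lambda))}.\]
For $c=c_n$, the left side of \eqref{eq:t} is $\frac{t^2}{2}+t+\frac tn\left(1-\frac t2\right)$, and the solution is less than $1$.
Hence it satisfies
\begin{equation}
\frac{n}{n+1}\,\tau(\lambda)\le t\le\tau(\lambda).
\label{eq:tbounds}
\end{equation}

\begin{lemma}
\label{lm:grow}
Let $[u,v]\subseteq Y$ with $u<v<1/3$, and put $\delta=v-u$.
Let $n$ be a positive integer with $\tau(u)^2\le2n(n+1)\delta$.
Then $[\Phi_{c_n}(u),\Phi_{1/2}(v)]\subseteq Y$, and the length of this interval is at least
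\[\frac{\rho^2}{2n(1+\rho)^3}+\frac{\delta}{(1+\tau(u))^3},\qquad\mbox{where }\rho=\frac{n}{n+1}\,\tau(v).\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:Phi}, the set $Y$ contains the interval $I_k=[\Phi_{c_k}(u),\Phi_{c_k}(v)]$ for every $k$.
Let $(x,y)$ attain the maximum defining $\Phi_{c_{k+1}}(u)$, and let $t=x/y$.
Using the same pair in the definition of $\Phi_{c_k}(v)$, we get
\begin{equation}
\Phi_{c_k}(v)-\Phi_{c_{k+1}}(u)\ge y^3\left(\delta-\frac{t^2}{2k(k+1)}\right).
\label{eq:overlap}
\end{equation}
By \eqref{eq:tbounds}, the right side is non-negative for all $k\ge n$, so $I_k$ and $I_{k+1}$ intersect for these $k$.
Since $\Phi_{c_k}(v)$ tends to $\Phi_{1/2}(v)$ and $Y$ is closed, the first claim follows.

Now let $(x,y)$ attain the maximum defining $\Phi_{c_n}(u)$, and let $t=x/y$.
Then
\[\Phi_{1/2}(v)-\Phi_{c_n}(u)\ge\frac{x^2y}{2n}+\delta y^3=\frac{t^2}{2n(1+t)^3}+\frac{\delta}{(1+t)^3}.\]
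We have $\rho\le t\le\tau(u)$ by \eqref{eq:tbounds}, and $t^2/(1+t)^3$ is increasing on $[0,2]$.
This gives the second claim.
\end{proof}

Six applications of Lemma~\ref{lm:grow} produce an interval to which Lemma~\ref{lm:extend} applies.

\begin{theorem}
\label{thm:third}
It holds that $[3/10,1/3]\subseteq Y$.
\end{theorem}

\begin{proof}
Take $v_0$ from Theorem~\ref{thm:short}, and put $v_{i+1}=\Phi_{1/2}(v_i)$ and $t_i=\tau(v_i)$.
Then
\[v_{i+1}=\frac{1}{3(1+t_i)}\qquad\mbox{and}\qquad t_{i+1}=\sqrt{3-\frac{2}{1+t_i}}-1.\]
The second formula is increasing in $t_i$.
Starting from $0.185\le v_0\le0.1925$, it gives the bounds $t_i^-\le t_i\le t_i^+$ in the following table.
\[\begin{array}{c|cc|c|c}
i & t_i^- & t_i^+ & \delta_i & n_i\\ \hline
0 & 0.3580 & 0.3750 & 10^{-12} & 270\,000\\
1 & 0.2358 & 0.2432 & 9\cdot10^{-8} & 580\\
2 & 0.1754 & 0.1796 & 2.5\cdot10^{-5} & 25\\
3 & 0.1394 & 0.1422 & 3.7\cdot10^{-4} & 5\\
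4 & 0.1156 & 0.1176 & 1.2\cdot10^{-3} & 3\\
5 & 0.0987 & 0.1003 & 1.8\cdot10^{-3} & 2
\end{array}\]
Note that $\tau(v_i-\delta_i)\le t_i^++3\delta_i$.
Each row satisfies $(t_i^++3\delta_i)^2\le2n_i(n_i+1)\delta_i$.
With $\rho_i=t_i^-n_i/(n_i+1)$, the number
\[\frac{\rho_i^2}{2n_i(1+\rho_i)^3}+\frac{\delta_i}{(1+t_i^++3\delta_i)^3}\]
exceeds $9.4\cdot10^{-8}$, $2.53\cdot10^{-5}$, $3.71\cdot10^{-4}$, $1.21\cdot10^{-3}$ and $1.82\cdot10^{-3}$
for $i=0,1,2,3,4$, respectively.
In each case it is larger than $\delta_{i+1}$.
By Theorem~\ref{thm:short} and Lemma~\ref{lm:grow}, we have $[v_i-\delta_i,v_i]\subseteq Y$ for all $i\le5$.

Put $u=v_5-\delta_5$; the bounds on $t_4$ give $0.2964\le u\le0.297$.
Lemma~\ref{lm:grow} with $n=2$ yields $[\Phi_{c_2}(u),v_6]\subseteq Y$.
In this last step, the interval $I_1$ from the proof of the lemma can be added as well.
Indeed, for $c_2=1/4$ the solution of \eqref{eq:t} satisfies $t\le\frac23(1-3u)<0.074$.
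So $t^2<4\delta_5$, and the right side of \eqref{eq:overlap} is positive for $k=1$.
Hence $[\Phi_0(u),v_6]\subseteq Y$.

We have $\Phi_0(u)\le\Phi_0(0.297)<0.3$ and $v_6\ge1/(3\cdot1.1003)>0.3029$, so $[0.3,0.3029]\subseteq Y$.
Moreover, $\Phi_0(0.3)<0.3024$, and $\Phi_0(\lambda)>\lambda$ for all $\lambda<1/3$.
Lemma~\ref{lm:extend} with $f=\Phi_0$ finishes the proof.
\end{proof}

\section{Beyond one third}
\label{sec:beyond}

The operation of Section~\ref{sec:third} cannot raise a Lagrangian past $1/3$.
To go further, we add colors whose links avoid long walks or large transitive tuples.
Lemma~\ref{lm:links} will show that this preserves stability.

Let $\CC$ be a class.
For $n\ge2$, let $\CC^n$ consist of the palettes $\QQ$ that have a set $\Omega$ of colors such that
\begin{itemize}
\item $\QQ-\Omega\in\CC$,
\item no color of $\Omega$ is the right color of a feasible triple, and
\item the middle link of each color of $\Omega$ has no walk with $n$ arcs.
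\end{itemize}
For $K\ge1$, let $\CC_K$ consist of the palettes $\QQ$ that have a set $\Omega$ of colors such that
\begin{itemize}
\item $\QQ-\Omega\in\CC$, and
\item the right link of each color of $\Omega$ has no transitive $(K+1)$-tuple.
\end{itemize}
Both $\CC^n$ and $\CC_K$ are classes, since the preimage of a suitable set $\Omega$ under a homomorphism is again suitable.

\begin{lemma}
\label{lm:opstable}
Let $\CC$ be a $\beta$-stable class.
If $\beta\ge\beta_n$, then $\CC^n$ is $\beta$-stable.
If $\beta\ge\gamma_K$, then $\CC_K$ is $\beta$-stable.
\end{lemma}

\begin{proof}
Let $\WW$ be balanced with $L(\WW)>\beta$, and
suppose that a set $\Omega$ witnesses that $\QQ\times\sym{\WW}$ lies in $\CC^n$ or in $\CC_K$.
Let $\Omega'$ be the set of colors $q$ of $\QQ$ such that $(q,u)\in\Omega$ for some color $u$ of $\sym{\WW}$.
The palette $(\QQ-\Omega')\times\sym{\WW}$ is a subpalette of $(\QQ\times\sym{\WW})-\Omega$, and so it lies in $\CC$.
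The stability of $\CC$ gives $\QQ-\Omega'\in\CC$.

Let $q\in\Omega'$ and choose $u$ with $(q,u)\in\Omega$.
In the case of $\CC^n$, Lemma~\ref{lm:links} shows that $u$ is the right color of a feasible triple and
has a walk with $n$ arcs in its middle link.
If $q$ had either of these two properties, then pairing the two triples or the two walks would show that $(q,u)$ has it too.
So $q$ has neither, and $\Omega'$ witnesses that $\QQ\in\CC^n$.
In the case of $\CC_K$, the right link of $u$ contains a transitive $(K+1)$-tuple by Lemma~\ref{lm:links}(c).
In the same way, the right link of $q$ contains none, and $\QQ\in\CC_K$.
\end{proof}

We next compute the values of the new classes.
For $x\in[0,1]$, let $\nu_n(x)$ be the maximum of $\sum_{i<j}a_ia_j$ over probability vectors $(a_1,\ldots,a_n)$ with $a_1\ge x$.
Then $\nu_n(x)\le c_n$, with equality for $x\le1/n$.
Define
\begin{align*}
\Theta_n(\lambda)&=\max_{x\in[0,1]}\left(\lambda(1-x)^3+x(1-x)^2+x\,\nu_n(x)\right),\\
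\Psi_K(\lambda)&=\max_{x\in[0,1]}\left(1-(1-\lambda)(1-x)^3-\frac xK\right).
\end{align*}
Both functions are continuous in $\lambda$.

\begin{lemma}
\label{lm:opvalue}
If a class $\CC$ has value $\lambda$, then $\CC^n$ has value $\Theta_n(\lambda)$ and $\CC_K$ has value $\Psi_K(\lambda)$.
\end{lemma}

\begin{proof}
We start with the upper bounds.
Consider a palette in one of the two classes, a witnessing set $\Omega$, and
a distribution on the colors that gives $\Omega$ probability $x$.
The weight of a triple is the product of the probabilities of its colors.

In the case of $\CC^n$, the feasible triples avoiding $\Omega$ have total weight at most $\lambda(1-x)^3$.
Those in which only the left color is in $\Omega$ have weight at most $x(1-x)^2$.
All other feasible triples have their middle color in $\Omega$.
In the middle link of such a color, no arc enters $\Omega$.
So Lemma~\ref{lm:digraph}(a) places $\Omega$ at level $1$, and the link has weight at most $\nu_n(x)$.
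The three bounds add up to at most $\Theta_n(\lambda)$.

In the case of $\CC_K$, the triples that avoid $\Omega$ and are not feasible have weight at least $(1-\lambda)(1-x)^3$.
By Lemma~\ref{lm:digraph}(b), the triples that have their right color in $\Omega$ and are not feasible have weight at least $x/K$.
So the feasible triples have weight at most $\Psi_K(\lambda)$.

For the lower bounds, take any $\PP=(C,T)\in\CC$ with $C\ne\emptyset$, an optimal distribution $p$ of $\PP$, and any $x\in[0,1]$.

For $\CC^n$, use the colors $(C\times[n])\cup\{\omega\}$ and let $\Omega=\{\omega\}$.
The color $(c,i)$ has level $i$, and $\omega$ has level $1$.
A triple avoiding $\omega$ is feasible if its first coordinates form a triple of $T$.
Further, $(\omega,v,w)$ is feasible for all $v,w\ne\omega$, and
$(v,\omega,w)$ is feasible if $v$ has a smaller level than $w$.
This palette lies in $\CC^n$.
Let $(a_1,\ldots,a_n)$ attain $\nu_n(x)$.
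Give $\omega$ probability $x$, give $(c,1)$ probability $p(c)(a_1-x)$, and give $(c,i)$ probability $p(c)a_i$ for $i\ge2$.
The feasible triples then have weight $L(\PP)(1-x)^3+x(1-x)^2+x\nu_n(x)$.

For $\CC_K$, use the colors $(C\cup\{\omega\})\times[K]$ and let $\Omega=\{\omega\}\times[K]$.
A triple is feasible with two exceptions:
it avoids $\Omega$ and its first coordinates do not form a triple of $T$,
or its right color is in $\Omega$ and its other two colors have the same second coordinate.
This palette lies in $\CC_K$.
Give $(\omega,i)$ probability $x/K$ and $(c,i)$ probability $(1-x)p(c)/K$.
The feasible triples then have weight $1-(1-L(\PP))(1-x)^3-x/K$.

Taking the supremum over $\PP$ and $x$ completes the proof.
\end{proof}

We have now collected everything needed for the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lm:opstable} and~\ref{lm:opvalue} and continuity,
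$\Theta_n$ maps $X_\beta$ into itself if $\beta\ge\beta_n$, and
$\Psi_K$ maps $X_\beta$ into itself if $\beta\ge\gamma_K$.
The derivatives at $x=0$ of the two maximized expressions are $1+c_n-3\lambda$ and $3(1-\lambda)-1/K$.
Therefore,
\[\Theta_n(\lambda)>\lambda\mbox{ for }\lambda<\beta_{n+1}
\qquad\mbox{and}\qquad
\Psi_K(\lambda)>\lambda\mbox{ for }\lambda<1-\frac1{3K}.\]
By Theorem~\ref{thm:third} and Lemma~\ref{lm:min},
\begin{equation}
[3/10,1/3]\subseteq X_0.
\label{eq:step0}
\end{equation}

We first apply the functions $\Theta_n$.
Note that $\beta_2=1/3$, $\beta_3=5/12$, $\beta_5=11/24$ and $\beta_6=7/15$.
Writing $y=1-x$ and using $\nu_n\le c_n$, we get
\[\Theta_n(0.3)\le\max_{y\in[0,1]}\left(c_n(1-y)+y^2-0.7y^3\right).\]
For $n=2$, the maximum is attained at $y=(2+\sqrt{1.9})/4.2$ and is less than $0.332<\beta_2$.
For $n\in\{3,4,5\}$, we have $c_n\le0.4$, and the expression is at most $0.4-y(0.7y^2-y+0.4)\le0.4<\beta_n$.
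Starting from \eqref{eq:step0}, four applications of Lemma~\ref{lm:extend} give
\begin{equation}
[3/10,\beta_{n+1}]\subseteq X_{\beta_n}\qquad\mbox{for }n=2,3,4,5.
\label{eq:step1}
\end{equation}

We next apply the functions $\Psi_K$.
If $3K(1-\lambda)\ge1$, then
\[\Psi_K(\lambda)=1-\frac1K+\frac{2}{3K\sqrt{3K(1-\lambda)}}.\]
In particular, $\Psi_1(0.3)<0.461<\beta_6$.
Since $\beta_5\ge\gamma_1$, Lemma~\ref{lm:extend} and \eqref{eq:step1} give
\begin{equation}
[3/10,2/3]\subseteq X_{\beta_5}.
\label{eq:step2}
\end{equation}
For $K\ge2$, the same formula shows that
\[\Psi_K(1/3)\le\gamma_K\le1-\frac{1}{3(K-1)}.\]
Starting from \eqref{eq:step2} and $\beta_5\le\gamma_2$, induction on $K$ with Lemma~\ref{lm:extend} yields
\begin{equation}
\left[\frac13,1-\frac1{3K}\right]\subseteq X_{\gamma_K}\qquad\mbox{for all }K\ge2.
\label{eq:step3}
\end{equation}

By Theorem~\ref{thm:stable} and \eqref{eq:step0}--\eqref{eq:step3}, the closure of $\Pi$ contains the intervals
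\[\left[\tfrac3{10},\tfrac13\right],\qquad(\beta_n,\beta_{n+1}]\mbox{ for }2\le n\le5,\qquad
\left(\beta_5,\tfrac23\right],\qquad\left(\gamma_K,1-\tfrac1{3K}\right]\mbox{ for }K\ge2.\]
As $\beta_2=1/3$ and $\gamma_K\le1-\frac1{3(K-1)}$, their union is $[3/10,1)$.
Hence $\Pi$ is dense in $[3/10,1]$.
\end{proof}

\section{Conclusion}
\label{sec:concl}

Let $\alpha_0$ be the least number such that $\Pi$ is dense in $[\alpha_0,1]$.
Theorem~\ref{thm:main} and the gap found in~\cite{ReiRS18} show that
\[\frac1{27}\le\alpha_0\le\frac3{10}.\]
We do not determine $\alpha_0$, and we have no reason to think that $3/10$ is its value.
The constant is simply the point at which the interval of Section~\ref{sec:short} has grown long enough.
The values of finite families are dense in $[2/27,1]$,
so any gap of $\Pi$ between $2/27$ and $3/10$ would be a jump caused purely by forbidding a single hypergraph.
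By Theorem~\ref{thm:stable} and the remark after it,
deciding whether such a gap exists is a question about stable classes of palettes alone.

Our method controls $\piu(H)$ up to an arbitrarily small error, but it does not give the exact value.
It also does not determine the uniform Tur\'an density of any prescribed hypergraph.
In particular, it leaves open whether R\"odl's lower bound of $2/3$ for $K_5^{(3)}$ is tight.

\end{document}
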